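\documentclass[a4paper]{amsproc}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coh}{coh}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\tw}[2]{{}^{#1}{#2}}

\begin{document}

\title[Skew group algebras and degree functions]
{Skew group algebras of piecewise hereditary algebras via degree functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the theorem of Dionne, Lanzilotta and Smith on skew group algebras of piecewise hereditary algebras, including its statements on hereditary algebras and on weighted projective lines. A derived equivalence with a hereditary category assigns a degree to each indecomposable complex. The maximum of this degree over an orbit is an invariant degree, and it descends to the skew group algebra.
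\end{abstract}

\maketitle

Throughout, $k$ is an algebraically closed field and $A$ is a finite dimensional $k$-algebra. We write $\md A$ for its category of finite dimensional left modules and $D^b(A)$ for the bounded derived category of $\md A$. The algebra $A$ is \textbf{piecewise hereditary of type $\HH$} if $\HH$ is a hereditary abelian $k$-category and $D^b(\HH)$ is triangle-equivalent to $D^b(A)$. The two basic types are $\md H$, with $H$ a hereditary algebra, and the category $\coh\XX$ of coherent sheaves on a weighted projective line. By \cite{Hap01}, every connected Ext-finite hereditary category with a tilting object is derived equivalent to one of these.

Dionne, Lanzilotta and Smith \cite{DLS} showed that the skew group algebra $A[G]$ of a piecewise hereditary algebra is again piecewise hereditary, provided that $|G|$ is invertible in $k$. They first prove an equivariant version of the theorems of \cite{HRS88,HRS96}, which joins $A$ to a quasitilted algebra by a chain of tilts. They then construct a stable section in an Auslander-Reiten component for the first type, and use the description \cite{LM} of the automorphisms of $D^b(\coh\XX)$ for the second. Later, L.~Li \cite{LLi} deduced that $A[G]$ is piecewise hereditary from the theorem of Happel and Zacharia \cite{HZ}, which characterizes these algebras by the finiteness of the strong global dimension. That deduction is short, but it rests on \cite{HZ}, and it does not give the group actions on hereditary algebras and on $\coh\XX$ asserted in \cite{DLS}.

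Our purpose is to prove the whole theorem without any of these tools. Some terminology is needed to state the results. An \textbf{action} of $G$ on a category is a homomorphism $\sigma\mapsto\tw{\sigma}{(-)}$ from $G$ to its group of automorphisms. An action on $A$ induces one on $D^b(A)$. A subcategory is \textbf{$G$-stable} if each $\tw{\sigma}{(-)}$ preserves it, and a functor is \textbf{$G$-compatible} if it commutes with each $\tw{\sigma}{(-)}$.

If $A$ is piecewise hereditary of type $\HH$, then each indecomposable object $X$ of $D^b(A)$ lies in $\HH[d(X)]$ for a unique integer $d(X)$. This degree need not be invariant under $G$, but
\[
e(X)=\max_{\sigma\in G}\,d(\tw{\sigma}{X})
\]
is. Like $d$, the function $e$ increases by one under the shift and does not decrease along nonzero morphisms. These two properties suffice to recover a hereditary category, and the first theorem follows in a few lines.

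\begin{mainthm}\label{thm1}
Let $A$ be piecewise hereditary, and let $G$ be a finite group acting on $A$.
\begin{enumerate}
\item[(a)] The category $D^b(A)$ has a bounded t-structure whose heart is $G$-stable, hereditary and derived equivalent to $A$.
\item[(b)] If $|G|$ is invertible in $k$, then $A[G]$ is piecewise hereditary.
\end{enumerate}
\end{mainthm}

It remains to identify the stable heart. For the first type it has a projective generator, and for the second type $e=d$. This gives the main theorem of \cite{DLS}, where algebras are basic by convention.

\begin{mainthm}\label{thm2}
Let $A$ be a basic algebra, piecewise hereditary of type $\HH$. Let $G$ be a finite group acting on $A$, with $|G|$ invertible in $k$.
\begin{enumerate}
\item[(a)] Suppose that $\HH=\md H$ with $H$ hereditary. Then $G$ acts on a basic hereditary algebra $H'$, derived equivalent to $H$, in such a way that $A[G]$ is piecewise hereditary of type $\md H'[G]$.
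\item[(b)] Suppose that $\HH=\coh\XX$. Then $G$ acts on $\HH$ in such a way that there is a $G$-compatible triangle-equivalence $D^b(\HH)\to D^b(A)$. Moreover, $A[G]$ is piecewise hereditary.
\end{enumerate}
\end{mainthm}

Besides standard facts on derived categories, we use the existence of realization functors, Rickard's theorem, and the elementary structure of sheaves on $\XX$. The theorem of \cite{DLS} on chains of tilts is neither used nor reproved.

The closest earlier idea is due to Broomhead, Pauksztello and Ploog \cite{BPP}. They propose to obtain invariant t-structures by averaging aisles over a finite group, show that this can fail, and pass from invariant t-structures to equivariant categories. Our function $e$ is their average in the case of split t-structures, where no obstruction arises. The recognition of hereditary hearts is due to Berg and van Roosmalen \cite{BR} and to Chen and Ringel \cite{CR}. J.~Li \cite{JLi} combined \cite{CR} with induction, restriction and the finiteness of orbits to study field extensions. Further credits are given where they apply.

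Section \ref{sec1} collects the background. Section \ref{sec2} contains the formal statements on group actions needed for Theorem \ref{thm2}. Theorem \ref{thm1} is proved in Section \ref{sec3}, which is independent of Section \ref{sec2}. Section \ref{sec4} proves Theorem \ref{thm2} and ends with an example.

\section{Preliminaries}\label{sec1}

Categories and functors are $k$-linear, morphisms are composed from right to left, and $G$ is a finite group acting on $A$ by $k$-algebra automorphisms. Since $A[G]$ need not be connected, we do not require algebras or hereditary categories to be connected. We write $\add T$ for the category of direct summands of finite sums of copies of $T$.

\subsection{Skew group algebras}\label{skew}

The algebra $A[G]=\bigoplus_{\sigma\in G}A\sigma$ has the product $(a\sigma)(b\rho)=a\,\sigma(b)\,\sigma\rho$. The twist $\tw{\sigma}{M}$ of an $A$-module $M$ is the same vector space, with $a$ acting as $\sigma^{-1}(a)$. Twisting term by term gives the action of $G$ on $D^b(A)$.

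The induction functor $F=A[G]\otimes_A-$ is left adjoint to the restriction functor $R$. Both are exact, so they form an adjoint pair on bounded derived categories. The following facts go back to \cite{RR}.

\begin{lem}\label{RR}
Let $X\in D^b(A)$ and $Y\in D^b(A[G])$.
\begin{enumerate}
\item[(a)] $RFX\cong\bigoplus_{\sigma\in G}\tw{\sigma}{X}$.
\item[(b)] If $|G|$ is invertible in $k$, then $Y$ is a direct summand of $FRY$, naturally in $Y$. Hence $R$ is faithful, and $A[G]$ is hereditary if $A$ is.
\end{enumerate}
\end{lem}

\begin{proof}
We have $RFX=\bigoplus_\sigma\sigma\otimes X$ and $\sigma\otimes X\cong\tw{\sigma}{X}$. The counit $FRY\to Y$ has the natural section $y\mapsto|G|^{-1}\sum_\sigma\sigma\otimes\sigma^{-1}y$. Finally, the faithful functor $R$ embeds $\Ext^2_{A[G]}(M,N)$ in $\Ext^2_A(RM,RN)$.
\end{proof}

\subsection{Derived categories}\label{derived}

For any finite dimensional algebra $B$, the category $D^b(B)$ is Hom-finite and Krull-Schmidt. If $\HH$ is hereditary, every object of $D^b(\HH)$ is a finite direct sum of shifts of objects of $\HH$. We also need two general theorems.

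\begin{enumerate}
\item[(I)] The heart $\CC$ of a bounded t-structure on $D^b(B)$ is abelian. Its short exact sequences are given by the triangles with three terms in $\CC$, and $\Ext^1_\CC(X,Y)=\Hom(X,Y[1])$. The inclusion of $\CC$ extends, up to isomorphism, to a triangle functor $D^b(\CC)\to D^b(B)$. See \cite[1.3.6 and \S3.1]{BBD} or \cite[\S2.1 and Proposition 3.2]{CR}.
\item[(II)] Let $T\in D^b(B)$ be a \textbf{tilting complex}, that is, a perfect complex such that $\Hom(T,T[i])=0$ for $i\neq0$ and the thick subcategory generated by $T$ contains $B$. Then $B$ is derived equivalent to $\End(T)^{op}$; see \cite{Ric}.
\end{enumerate}

\section{Group actions and derived equivalences}\label{sec2}

\subsection{Linearized tilting complexes}

A \textbf{linearization} of $T\in D^b(A)$ is a family of isomorphisms $a_\sigma\colon T\to\tw{\sigma}{T}$ with $a_{\sigma\rho}=\tw{\sigma}{a_\rho}\circ a_\sigma$. It defines an action of $G$ on $\End(T)^{op}$ by $\sigma(f)=a_\sigma^{-1}\circ\tw{\sigma}{f}\circ a_\sigma$. The next statement is known; see \cite{DLS} for tilting modules, and compare \cite[\S2]{AB}.

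\begin{prop}\label{induce}
Let $T\in D^b(A)$ be a linearized tilting complex and $B=\End(T)^{op}$. Then $A[G]$ is derived equivalent to $B[G]$.
\end{prop}

\begin{proof}
The complex $FT$ is perfect, and the thick subcategory it generates contains $FA=A[G]$. By adjunction and (\ref{RR}),
\begin{equation}\label{adj}
\Hom(FT,FT[i])\cong\bigoplus_{\sigma\in G}\Hom(T,\tw{\sigma}{T}[i]).
\end{equation}
So $FT$ is a tilting complex, and by (II) it suffices to compute its endomorphisms.

Let $\varepsilon_\sigma\colon F(\tw{\sigma}{X})\to FX$ be the natural isomorphism $b\otimes x\mapsto b\sigma\otimes x$. Then $\varepsilon_\rho\circ\varepsilon_\sigma=\varepsilon_{\sigma\rho}$. By naturality, the automorphisms $u_\sigma=\varepsilon_\sigma\circ Fa_\sigma$ of $FT$ satisfy
\[
u_\rho\circ u_\sigma=u_{\sigma\rho},\qquad Ff\circ u_\sigma=u_\sigma\circ F(\sigma(f)).
\]
Thus $f\sigma\mapsto u_\sigma\circ Ff$ is an algebra homomorphism $B[G]\to\End(FT)^{op}$. Under (\ref{adj}), it sends $f\sigma$ to $a_\sigma\circ f\in\Hom(T,\tw{\sigma}{T})$. It is therefore bijective.
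\end{proof}

An object isomorphic to all its twists need not have a linearization. When its endomorphism ring is $k$, the obstruction lies in $H^2(G,k^*)$; see \cite[Lemma 1]{Pl}. In our situation it is removed by the determinant trick of Clifford theory. We need this only to make the algebra $H'$ of Theorem \ref{thm2} basic.

\begin{lem}\label{linear}
Suppose that $A$ is basic and of finite global dimension. Let $X\in D^b(A)$ satisfy $\End(X)=k$ and $\Hom(X,X[i])=0$ for $i\neq0$. Then the direct sum of the twists of $X$, one from each isomorphism class, has a linearization.
\end{lem}

\begin{proof}
Let $K=\{\sigma\in G\mid\tw{\sigma}{X}\cong X\}$. The pairs $(\sigma,a)$, with $a\colon X\to\tw{\sigma}{X}$ an isomorphism, form a group $\widetilde K$ with product $(\sigma,a)(\rho,b)=(\sigma\rho,\tw{\sigma}{b}\circ a)$. It is an extension of $K$ by $k^*$, and a splitting is a $K$-linearization of $X$.

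Since $A$ is basic, $A/\rad A$ is the direct sum of the simple modules, each taken once. For each $K$-orbit $O$ of simple modules, let $S_O\subseteq A/\rad A$ be their sum. The maps $s_\sigma\colon S_O\to\tw{\sigma}{S_O}$ induced by $\sigma^{-1}$ form a $K$-linearization. Hence $\widetilde K$ acts on $\Hom(X,S_O[i])$ by $f\mapsto s_\sigma^{-1}[i]\circ\tw{\sigma}{f}\circ a$, and $k^*$ acts by scalars. The alternating product of the determinants is a character $\delta_O$ of $\widetilde K$, with $\delta_O(\lambda)=\lambda^{\chi(X,S_O)}$ for $\lambda\in k^*$. Here $\chi(X,Y)=\sum_i(-1)^i\dim\Hom(X,Y[i])$.

The class of $X$ in the Grothendieck group is fixed by $K$, so $[X]=\sum_On_O[S_O]$ with $n_O\in\mathbb{Z}$. The character $\delta=\prod_O\delta_O^{n_O}$ satisfies $\delta(\lambda)=\lambda^{\chi(X,X)}=\lambda$. Its kernel thus splits the extension, and $X$ has a $K$-linearization $(a_\kappa)$.

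Finally, let $\rho$ run through representatives of $G/K$. Given $\sigma\in G$, write $\sigma\rho'=\rho\kappa$ with $\rho'$ a representative and $\kappa\in K$. The maps $\tw{\rho}{a_\kappa}\colon\tw{\rho}{X}\to\tw{\sigma}{(\tw{\rho'}{X})}$ are the components of a linearization of $\bigoplus_\rho\tw{\rho}{X}$.
\end{proof}

\subsection{$G$-compatible equivalences}

The following lemma is a form of \cite[Corollary 5.6]{CY}.

\begin{lem}\label{extend}
Let $\HH$ be hereditary and let $\Phi,\Psi\colon D^b(\HH)\to D^b(A)$ be triangle-equivalences. Every isomorphism $\eta\colon\Phi|_\HH\to\Psi|_\HH$ extends uniquely to an isomorphism $\Phi\to\Psi$ commuting with the shift.
\end{lem}

\begin{proof}
Shifts and direct sums determine the extension. We need only check naturality for a morphism $Z\to X[1]$ with $X,Z\in\HH$. It is the connecting morphism of an exact sequence $0\to X\to Y\xrightarrow{p}Z\to0$. Complete $(\eta_X,\eta_Y)$ to a morphism $(\eta_X,\eta_Y,h)$ between the two images of the resulting triangle. Then $(h-\eta_Z)\circ\Phi p=0$, so $h-\eta_Z$ factors through a morphism $\Phi X[1]\to\Psi Z\cong\Phi Z$. Such a morphism is zero, so $h=\eta_Z$.
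\end{proof}

\begin{prop}\label{compatible}
Let $\HH$ be hereditary, and let $E\colon D^b(\HH)\to D^b(A)$ be a triangle-equivalence such that the essential image $\CC$ of $\HH$ is $G$-stable. Then, up to replacing $\HH$ by an equivalent category, $G$ acts on $\HH$ and $E$ is isomorphic to a $G$-compatible functor.
\end{prop}

\begin{proof}
Take for $\HH$ the category of pairs $(\rho,X)$ with $\rho\in G$ and $X\in\CC$, the morphisms being those between the second components. Put $\tw{\sigma}{(\rho,X)}=(\sigma\rho,\tw{\sigma}{X})$. Now $E|_\HH$ is isomorphic to the $G$-compatible functor $(\rho,X)\mapsto X$. This gives natural isomorphisms $\eta_{\sigma,M}\colon E(\tw{\sigma}{M})\to\tw{\sigma}{(EM)}$, for $M\in\HH$, such that
\begin{equation}\label{cocycle}
\eta_{\sigma\rho,M}=\tw{\sigma}{\eta_{\rho,M}}\circ\eta_{\sigma,\tw{\rho}{M}}.
\end{equation}
By (\ref{extend}) they extend to all $M\in D^b(\HH)$, and by uniqueness (\ref{cocycle}) still holds.

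To turn these isomorphisms into equalities, note that $G$ acts freely on the objects of $D^b(\HH)$. For representatives $M,N$ of orbits and $f\colon\tw{\rho}{M}\to\tw{\pi}{N}$, set
\[
E'(\tw{\rho}{M})=\tw{\rho}{(EM)},\qquad E'f=\eta_{\pi,N}\circ Ef\circ\eta_{\rho,M}^{-1}.
\]
Then $E'\cong E$, and $E'$ is $G$-compatible by (\ref{cocycle}) and the naturality of $\eta_\sigma$.
\end{proof}

As usual, we regard $\coh\XX$ as defined up to equivalence. Nothing is lost by this: if objects are taken in a fixed universe, all isomorphism classes in $\coh\XX$ and in the category of pairs have the same cardinality, so an equivalence between them can be replaced by an isomorphism.

\section{Piecewise hereditary algebras and degree functions}\label{sec3}

\subsection{Preliminary results}

Let $B$ be a finite dimensional algebra.

\begin{defn}
A \textbf{degree function} on $D^b(B)$ assigns an integer $d(X)$ to each indecomposable object $X$, so that
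\begin{enumerate}
\item[(D1)] $d(X[1])=d(X)+1$;
\item[(D2)] $d(X)\leq d(Y)$ whenever $\Hom(X,Y)\neq0$.
\end{enumerate}
We let $\HH_d$ be the full subcategory of finite direct sums of indecomposables of degree $0$.
\end{defn}

If $B$ is piecewise hereditary of type $\HH$, the condition $X\in\HH[d(X)]$ defines a degree function. The converse is \cite[Theorems 2.3 and 3.3]{CR}; see also \cite[Proposition 4.2]{BR}. We include the proof.

\begin{lem}\label{degree}
Let $d$ be a degree function on $D^b(B)$.
\begin{enumerate}
\item[(a)] If $X,Y$ are indecomposable and $\Hom(X,Y)\neq0$, then $d(Y)\leq d(X)+1$.
\item[(b)] The category $\HH_d$ is the heart of a bounded t-structure, it is hereditary, and $B$ is piecewise hereditary of type $\HH_d$.
\end{enumerate}
\end{lem}

\begin{proof}
(a). Suppose that $d(Y)\geq d(X)+2$, and embed $w\colon X\to Y$ in a triangle
\[
Y[-1]\xrightarrow{u}Z\xrightarrow{v}X\xrightarrow{w}Y.
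\]
Decompose $Z$ into indecomposables, and let $p\in\End(Z)$ be the projection onto the summands of degree at most $d(X)$. By (D2), $pu=0$ and $vp=v$. So $p=sv$ for some $s\colon X\to Z$, and $(1-vs)v=0$. Hence $1-vs$ factors through $Y$, and it vanishes because $\Hom(Y,X)=0$. Thus $w=wvs=0$.

(b). The sums of indecomposables of degree $\geq0$ and those of degree $\leq0$ form a bounded t-structure, with split truncation triangles and with heart $\HH_d$. By (a) and (D2), $\Hom(X,Y[i])=0$ for $X,Y\in\HH_d$ and $i\neq0,1$. Therefore $\Ext^1(X,-)$ is right exact on $\HH_d$, that is, $\HH_d$ is hereditary. The functor $D^b(\HH_d)\to D^b(B)$ of (I) is bijective on $\Hom(X,Y[i])$ for $i=0,1$, and both sides vanish for other $i$. In both categories every object is a sum of shifts of objects of $\HH_d$, so this functor is an equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{proof1}

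(a). Let $d$ be a degree function on $D^b(A)$. Each $X\mapsto d(\tw{\sigma}{X})$ is a degree function, and (D1) and (D2) pass to the maximum. So
\[
e(X)=\max_{\sigma\in G}\,d(\tw{\sigma}{X})
\]
is a $G$-invariant degree function. By (\ref{degree}), $\HH_e$ is the required heart.

(b). Let $Y\in D^b(A[G])$ be indecomposable. By (\ref{RR}), $Y$ is a summand of $FRY$, and hence of $FX$ for some indecomposable $X\in D^b(A)$. So $RY$ is a nonzero summand of $\bigoplus_\sigma\tw{\sigma}{X}$, and $e$ takes the same value on all its indecomposable summands. Call this value $\bar e(Y)$. The function $\bar e$ satisfies (D1) because $R$ commutes with the shift, and (D2) because $R$ is faithful. By (\ref{degree}), $A[G]$ is piecewise hereditary. \qed

\section{Main result}\label{sec4}

\subsection{Proof of Theorem \ref{thm2}}

Fix a triangle-equivalence $D^b(\HH)\to D^b(A)$ and identify $\HH$ with its essential image. Let $d$ be the degree function with $\HH_d=\HH$, and let $e$ be as in Section \ref{proof1}. By (\ref{degree})(a), $\Ext^i_A(A/\rad A,A/\rad A)=0$ for large $i$. So $A$ has finite global dimension, and every object of $D^b(A)$ is perfect.

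We begin with the first type. By a \textbf{generator} of $\HH_e$ we mean an object $P$ such that every object of $\HH_e$ is a quotient of some $P^n$. The second step below is the minimal cover argument of Auslander and Smal{\o} \cite{AS}; see also \cite[Theorem 2.6]{Paq}.

\begin{prop}\label{hered}
If $\HH=\md H$ with $H$ hereditary, then $\HH_e$ has a basic projective generator.
\end{prop}

\begin{proof}
We first show that the sum $U$ of those indecomposable summands of $\bigoplus_\sigma\tw{\sigma}{H}$ which lie in $\HH_e$ is a generator. Let $X\in\HH_e$ be indecomposable. Since $\HH_e$ and $\add U$ are $G$-stable, we may replace $X$ by a twist and assume that $d(X)=0$. Take a minimal projective resolution
\[
0\to P_1\to P_0\to X\to0
\]
in $\md H$. Each indecomposable summand $Q$ of $P_0$ has a nonzero morphism to $X$, so
\[
0=d(Q)\leq e(Q)\leq e(X)=0.
\]
Thus $P_0\in\add U$. Each indecomposable summand of $P_1$ has a nonzero morphism to $P_0$, so $P_1\in\HH_e$ in the same way. The triangle $P_1\to P_0\to X\to P_1[1]$ is therefore a short exact sequence in $\HH_e$, as required.

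Now let $P$ be a generator with the least number of indecomposable summands; it is basic. Write $P=Q\oplus P'$ with $Q$ indecomposable, and let $J$ be the radical of the local algebra $\End(Q)$. Let $N\subseteq Q$ be the sum of the images of all morphisms $P'\to Q$. Suppose that some epimorphism $X\to Q$ in $\HH_e$ does not split, and compose it with an epimorphism $P^n\to X$. All components $Q\to Q$ of the composite lie in $J$, so $Q=N+JQ$. Since $JN\subseteq N$ and $J$ is nilpotent, $Q=N$. Then $P'$ is a generator, a contradiction. Hence $Q$ is projective, and so is $P$.
\end{proof}

For the second type we use the following facts from \cite[\S2]{GL}.
\begin{enumerate}
\item[(i)] An indecomposable sheaf on $\XX$ is either a vector bundle or a sheaf of finite length concentrated at one point.
\item[(ii)] The sheaves of finite length at a point $x$ form a tube: a category equivalent to the finite dimensional nilpotent representations of an oriented cycle.
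\item[(iii)] A nonzero vector bundle has a simple quotient at every point $x$. Indeed, it has a quotient which is a line bundle.
\end{enumerate}

\begin{prop}\label{sheaves}
If $\HH=\coh\XX$, then $d$ is $G$-invariant. In other words, $\HH$ is $G$-stable.
\end{prop}

\begin{proof}
Fix $\sigma\in G$ and consider the degree function $c(X)=d(\tw{\sigma}{X})$. Let $X,Y$ be indecomposables in the tube at $x$. There is an indecomposable $W$ in this tube whose socle is the top of $X$ and whose top is the socle of $Y$. So there are nonzero morphisms $X\to W$ and $W\to Y$, and $c(X)\leq c(Y)$. By symmetry, $c$ has a constant value $c_x$ on the tube. By (iii), (D2) and (\ref{degree})(a),
\[
c(V)\leq c_x\leq c(V)+1
\]
for every indecomposable vector bundle $V$ and every point $x$. Hence any two values of $c$ on indecomposable sheaves differ by at most one.

The function $c-d$ is invariant under the shift and equals $c$ on sheaves. It is therefore nonnegative on all indecomposables of $D^b(A)$, or nonpositive on all of them. On the other hand,
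\[
\sum_{i=0}^{|G|-1}(c-d)(\tw{\sigma^i}{X})=d(\tw{\sigma^{|G|}}{X})-d(X)=0
\]
for every indecomposable $X$. So all terms vanish, and $c=d$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
(a). Let $P$ be as in (\ref{hered}), and put $H'=\End(P)^{op}$. Then $\Hom(P,-)$ is an equivalence $\HH_e\to\md H'$, so $H'$ is basic and hereditary. By (\ref{degree}), $H'$ is derived equivalent to $A$, and hence to $H$.

We have $\Hom(P,P[i])=0$ for $i=1$ by projectivity, and for $i\neq0,1$ by (\ref{degree})(a) and (D2). Every object of $\HH_e$ has a resolution of length at most one by objects of $\add P$, so $P$ generates $D^b(A)$. Thus $P$ is a tilting complex.

The indecomposable summands of $P$ are the indecomposable projectives of $\HH_e$, so $G$ permutes them up to isomorphism. Each has endomorphism ring $k$, because $H'$ is hereditary. Applying (\ref{linear}) to each orbit, we obtain a linearization of $P$, and so an action of $G$ on $H'$. By (\ref{induce}), $A[G]$ is derived equivalent to $H'[G]$, which is hereditary by (\ref{RR}).

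(b). The action and the equivalence are given by (\ref{sheaves}) and (\ref{compatible}). The last assertion is Theorem \ref{thm1}(b). \qed

\begin{rem}
If one does not ask for $H'$ to be basic, then (\ref{linear}) can be omitted and $A$ need not be basic. It suffices to replace $P$ by $\bigoplus_{\sigma\in G}\tw{\sigma}{P}$, which is linearized by permuting its summands.
\end{rem}

\subsection{An example}

We run the construction on the example of \cite{DLS}, with $\operatorname{char}k\neq2$. The quiver of $A$ has arrows $1\to2\to3$ and $1'\to2\to3'$, and these two paths are the relations. The generator $\sigma$ of $G=\mathbb{Z}/2\mathbb{Z}$ exchanges primed and unprimed vertices. As computed there, the Auslander-Reiten quiver of $D^b(A)$ is $\mathbb{Z}A_5$, and $\sigma$ acts as the reflection in the middle row. Label the vertices by the pairs of integers $(x,y)$ with $|y|\leq2$ and $x\equiv y\pmod 2$, with arrows $(x,y)\to(x+1,y\pm1)$. Then
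\[
(x,y)[1]=(x+6,-y),\qquad\tw{\sigma}{(x,y)}=(x,-y).
\]

Take for $H$ the linearly oriented path algebra of type $A_5$ whose indecomposable projectives are the five objects $(y,y)$. The indecomposables of the two hearts are given by
\[
\HH_d:\ \ y\leq x<6-y,\qquad\qquad\HH_e:\ \ -|y|\leq x<6-|y|.
\]
The first heart is not $G$-stable, while the second is. The generator $U$ of (\ref{hered}) involves the nine objects $(y,\pm y)$. Deleting $(1,\pm1)$ and $(2,\pm2)$ leaves the projective generator, with summands
\[
(-2,2)\to(-1,1)\to(0,0)\leftarrow(-1,-1)\leftarrow(-2,-2).
\]
So $H'$ is of type $A_5$ with a symmetric orientation, and $\sigma$ exchanges its two arms. By \cite[\S2.3]{RR}, $H'[G]$ is Morita equivalent to a path algebra of type $D_4$. This agrees with the derived type of $A[G]$ found in \cite{DLS}.

\end{document}
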